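\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\MS}{\mathcal{MS}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\hA}{\hat A}
\newcommand{\hV}{\hat V}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
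\DeclareMathOperator{\codim}{codim}

\newtheorem{Th}{Theorem}
\newtheorem{Co}{Corollary}
\newtheorem{Pro}{Proposition}
\newtheorem{Lm}{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Rk}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Spectral covers of vector bundles on principal torus bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider vector bundles on holomorphic principal torus bundles which are
homogeneous along the fibres; for elliptic fibres this means semistable of
degree zero. The corepresentability theorem of Br\^inz\u anescu, Halanay and
Trautmann is extended to tori of any dimension and to non-reduced families.
Over a projective surface we determine exactly which spectral covers come
from global vector bundles. For non-K\"ahler elliptic bundles over a
polarised K3 surface, with characteristic class orthogonal to the
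polarisation, these covers form dense sets of measure zero in suitable linear
systems and yield stable bundles of every rank $n\geq3$.
\end{abstract}

\keywords{principal torus bundles, spectral covers, twisted sheaves,
non-K\"ahler Calabi-Yau threefolds, Noether-Lefschetz loci}
\subjclass[2020]{14J60, 32L05, 14D22, 14F22, 32J17, 14D07}
\maketitle

\section{Introduction}

Spectral covers are a basic tool for describing vector bundles on elliptic
fibrations. For projective fibrations with a section the theory was developed
in \cite{FMW}, and there nothing obstructs the existence of a bundle with a
given finite flat cover. Without a section one needs twisted sheaves, see
\cite{Ca}, \cite{DP} and, for fibrations by complex tori, \cite{BB}. On
non-K\"ahler elliptic surfaces every double cover without vertical components
still comes from a rank 2 bundle \cite{BM}. In higher dimension there are
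constraints, as the study of positive elliptic fibrations in \cite{Ve} shows.
A case of special interest is that of the non-K\"ahler Calabi-Yau threefolds
of \cite{GP}. These are elliptic principal bundles over K3 surfaces, and the
stable bundles used on them in \cite{FY} are pull-backs from the base.

Our starting point is the theorem of Br\^inz\u anescu, Halanay and Trautmann
\cite[Th.~5]{BHT}. It concerns a principal bundle $X\to S$ with elliptic
fibre $E$ and invariant $\delta\neq0$ over a compact manifold. On reduced
spaces over $S$, the spectral cover defines a transformation $\gamma$ through
which $S\times\Sym^nE$ corepresents relatively semistable bundles of rank $n$
modulo fibrewise S-equivalence. This transformation is injective, and it is
bijective over open sets on which $X$ is trivial. Its image over $S$ itself,
which is the set $M_X(n,0)$ of classes of bundles on $X$, is not determined
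there.

We prove corepresentability for any compact complex torus $A$ as fibre, over
any complex space, and for all families, reduced or not. We then determine
the global image when $S$ is a projective surface. Let $\alpha$ be the
obstruction to a universal line bundle, a class on the relative Jacobian
$S\times\hA$. A cycle $\sum m_rC_r$ in $S\times\hA$, with components finite
and surjective over $S$, comes from a vector bundle if and only if
$$m_r\,\alpha|_{Y_r}=0\quad\text{in }H^2(Y_r,\cO^*_{Y_r})\quad\text{for all }r,$$
where $Y_r$ is a desingularisation of $C_r$. The condition is necessary over
manifolds of any dimension, but it is not sufficient in dimension three. Over
K3 surfaces we show that it can hold on a dense subset of a linear system and
fail for the very general member. Thus $M_X(n,0)$ is in general not a
constructible subset of the space of covers.

Here is the plan of the article. Sections 2 and 3 set up the twisted
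Fourier-Mukai transform of \cite{Ca}, \cite{DP}, \cite{BB}, \cite{BHT} over
arbitrary parameter spaces, with an explicit cocycle for $\alpha$. In section
4 we construct the spectral cycle by means of a theorem of Vaccarino on
commuting matrices. (For a single abelian variety, symmetric products are
known to occur as moduli spaces of homogeneous bundles, see \cite{BoKU},
\cite{GKUW}.) The main result, Theorem \ref{main}, is proved in section 5;
multiple components are handled with de Jong's period-index theorem. Section
6 treats K3 surfaces, see Theorem \ref{K3}. Its proof adapts Green's density
argument for Noether-Lefschetz loci \cite[5.3.4]{Vo}, used by Benoist
\cite{Be} to split torsion Brauer classes on ramified covers, to a class of
infinite order. The required statement on periods is derived in the appendix
from the Ax-Schanuel theorem, by the method of \cite{KU} and \cite{ES}.

\section{The twisted universal sheaf of a torus bundle}

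Complex spaces are Hausdorff and second countable, and may be non-reduced.
Let $A=V/\Lambda$ be a compact complex torus of dimension $g$ and let
$\pi:X\to S$ be a holomorphic principal $A$-bundle over a complex space. For
$T\to S$ we put $X_T=X\times_ST$. We write $\e(x)=\exp(2\pi ix)$, and we write
the groups $H^2(-,\cO^*)$ additively.

Let $\Lambda^\vee=\Hom(\Lambda,\bZ)$. Then
$\Lambda^\vee_\bC=\Hom_\bR(V,\bC)=V^\vee\oplus\hV$, the sum of the spaces of
linear and of antilinear forms. The dual torus is
$$\hA=\Pic^0(A)=\Lambda^\vee_\bC/(V^\vee+\Lambda^\vee),$$
with universal covering $\hV$. If $\ell$ represents $y\in\hA$, the sections of
the corresponding line bundle $\cP_y$ are the functions on $V$ with
$f(z+\lambda)=\e(\ell(\lambda))f(z)$ for $\lambda\in\Lambda$. We put
$J=S\times\hA$ and $J_T=T\times\hA$.

Cover $J$ by the products $J_i=S_i\times O_i$ of the members of sufficiently
fine open covers of $S$ and $\hA$. We then have fibre coordinates
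$z_i:X|_{S_i}\to A$ with $z_i=z_j+v_{ij}$ for holomorphic maps
$v_{ij}:S_i\cap S_j\to V$, and local sections $\ell_i:O_i\to\hV$ of the
covering. The $\Lambda$-valued cocycle
$$c_{ijk}=v_{ij}+v_{jk}-v_{ik}$$
represents the characteristic class $c\in H^2(S,\Lambda)$ of $X$. A class in
$H^2(S,\Lambda)$ comes from a principal bundle exactly when it vanishes in
$H^2(S,\cO_S)\otimes V$. Over a compact manifold the condition $\delta\neq0$
of \cite{BHT} means that $c$ is not torsion, see \cite{Ho}. Write
$$\ell_j-\ell_i=\mu_{ij}+\theta_{ij}$$
with locally constant functions $\mu_{ij}$ and $\theta_{ij}$ taking values in
$V^\vee$ and $\Lambda^\vee$. Both are cocycles, because
$V^\vee\cap\Lambda^\vee=0$. As $\theta$ is the cocycle of the universal
covering, $\lambda\mapsto[\theta(\lambda)]$ is an isomorphism
$\Lambda\simeq H^1(\hA,\bZ)$.

Let $\cU_i$ be the line bundle on $X_{J_i}\simeq J_i\times A$ with factor of
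automorphy $\e(\ell_i(\lambda))$. The formula
\begin{equation}\label{phi}
(\phi_{ij}f)(z)=\e(-\mu_{ij}(z))\,f(z-v_{ij})
\end{equation}
defines isomorphisms $\phi_{ij}:\cU_j\to\cU_i$. Substituting
$v_{ij}+v_{jk}=v_{ik}+c_{ijk}$ one finds
\begin{equation}\label{alpha}
\phi_{ij}\phi_{jk}=\alpha_{ijk}^{-1}\phi_{ik},\qquad
\alpha_{ijk}=\e\bigl(\ell_k(c_{ijk})-\mu_{jk}(v_{ij})\bigr).
\end{equation}
Let $\alpha\in H^2(J,\cO_J^*)$ be the class of this cocycle. If all $v_{ij}$
vanish, the $\cU_i$ glue to the Poincar\'e bundle $\cP$.

For a space $Y\to J$ we denote the pull-back of $\alpha$ by $\alpha|_Y$. A
\emph{twisted sheaf} on $Y$ consists of coherent sheaves $\cN_i$ on the
preimages of the $J_i$ and isomorphisms $\psi_{ij}:\cN_j\to\cN_i$ with
$\psi_{ij}\psi_{jk}=\alpha_{ijk}\psi_{ik}$, see \cite{Ca}. Twisted line
bundles on $Y$ exist if and only if $\alpha|_Y=0$, and their isomorphism
classes then form a torsor under $\Pic(Y)$. For a twisted sheaf $\cN$ the
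sheaves $\cU_i\otimes\cN_i$ glue to an ordinary sheaf $\cU\otimes\cN$ on
$X_Y$; we omit pull-backs from the notation.

\begin{Lm}\label{class}
(i) The image of $\alpha$ in $H^3(J,\bZ)$ under the boundary map of the
exponential sequence is $c\cup\theta$.

(ii) If $\ell\in\Lambda^\vee_\bC$ represents $y\in\hA$, then
$\alpha_y:=\alpha|_{S\times\{y\}}$ equals $\e(\ell(c))$. In particular
$y\mapsto\alpha_y$ is a homomorphism.

(iii) A trivialisation of $X_T$ determines a twisted line bundle $\cK$ on
$J_T$ with $\cU\otimes\cK\simeq\cP$.
\end{Lm}

\begin{proof}
(i) The exponent in \eqref{alpha} is the \v Cech cochain $c\cup\ell-v\cup\mu$.
Its coboundary is $c\cup(\mu+\theta)-c\cup\mu=c\cup\theta$.

(ii) The slice $S\times\{y\}$ is covered by the $J_i$ with a fixed second
factor, and on these $\mu=0$. This gives the formula for one representative.
An element of $\Lambda^\vee$ takes integral values on $c$, and for
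$\mu\in V^\vee$ the cocycle $\mu(c)$ is the coboundary of $\mu(v)$. So the
representative does not matter.

(iii) The new fibre coordinate differs from $z_i$ by a map to $A$, which lifts
locally to $V$. Hence \eqref{phi} provides isomorphisms $\cU_i\simeq\cP$
locally over $J_T$. The projection $q:J_T\times A\to J_T$ satisfies
$q_*\cO=\cO$, so the sheaves $\cK_i=q_*(\cU_i^{-1}\otimes\cP)$ are invertible
and have the required property.
\end{proof}

\section{The twisted Fourier-Mukai transform in families}

\begin{Def}
A vector bundle on $A$ is \emph{homogeneous} if it has a filtration by
subbundles with quotients of the form $\cP_y$. Two such bundles are
\emph{S-equivalent} if they have the same quotients, counted with
multiplicities. For a complex space $T$ over $S$, let $\MS_X(n)(T)$ be the set
of isomorphism classes of rank $n$ vector bundles on $X_T$ which are
homogeneous on every fibre.
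\end{Def}

These notions make sense on the fibres of $X_T$, since the $\cP_y$ are
invariant under translation. For $g=1$ the homogeneous bundles are the
semistable bundles of degree zero \cite{At}.

A twisted sheaf $\cN$ on $J_T$ will be called \emph{finite flat of degree $n$}
if it is flat over $T$ and all its fibres $\cN_t$ have length $n$. Its support
is then finite over $T$, because $\hA$ is compact. Let $\Psi(\cN)$ be the
direct image of $\cU\otimes\cN$ under $J_T\times_TX_T\to X_T$.

\begin{Pro}\label{FM}
For every complex space $T$ over $S$, the functor $\Psi$ is an equivalence
from finite flat twisted sheaves of degree $n$ on $J_T$ to fibrewise
homogeneous vector bundles of rank $n$ on $X_T$. It commutes with base change.
\end{Pro}

\begin{proof}
The support of $\cU\otimes\cN$ is finite over $X_T$, and the sheaf is flat
over $X_T$. So $\Psi(\cN)$ is locally free of rank $n$, and $\Psi$ is exact and
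commutes with base change. A composition series of $\cN_t$ gives a filtration
of $\Psi(\cN)_t$ with quotients $\Psi(\bC(y))=\cP_y$.

Objects and morphisms of both categories glue over open covers of $T$. We may
therefore assume $X_T=T\times A$. By Lemma \ref{class}(iii), $\Psi$ becomes the
untwisted transform with kernel $\cP$. Let $\Phi$ be the transform in the
opposite direction with kernel $\cP^{-1}[g]$. When $T$ is a point, both
convolutions of these kernels are the structure sheaf of the diagonal; see
\cite[Th.~2.2]{Mu} and, for complex tori, \cite[Th.~2.1]{BBP}, \cite{Li}. By
flat base change this remains true after taking the product with $T$. The
projection formula then shows that $\Phi$ and $R\Psi$ are mutually inverse on
bounded complexes with coherent cohomology. In particular $\Psi$ is fully
faithful.

Let $\cF$ be fibrewise homogeneous of rank $n$. By Grauert's theorem
$\Phi(\cF)$ is locally represented by a bounded complex of free
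$\cO_{J_T}$-modules of finite rank whose restriction to $\{t\}\times\hA$
represents $\Phi(\cF_t)$. Since $\Phi(\cP_y)=\bC(y)$, the complex
$\Phi(\cF_t)$ is a sheaf of length $n$ in degree zero. By Nakayama's lemma and
the local criterion of flatness (the argument of \cite[Lemma 4.3]{Br}),
$\Phi(\cF)$ is a sheaf $\cN$, flat over $T$, with fibres $\Phi(\cF_t)$. Thus
$\cF\simeq\Psi(\cN)$ with $\cN$ finite flat of degree $n$.
\end{proof}

\section{The spectral cycle}

Let $\fC_m\subset\mathfrak{gl}_m\otimes\hV$ be the scheme of $g$-tuples of
commuting $m\times m$ matrices, defined by the entries of the commutators. It
contains $\hV^m$ as the space of diagonal tuples. We use the following result.

\begin{Th}[Vaccarino \cite{Va}]\label{Vac}
Restriction to diagonal tuples is an isomorphism
$\bC[\fC_m]^{GL_m}\to\bC[\hV^m]^{\fS_m}$.
\end{Th}

Hence there is a unique invariant morphism $\chi:\fC_m\to\Sym^m\hV$ extending
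the quotient map on $\hV^m$. It sends a tuple to its joint eigenvalues. It is
compatible with translations by $\hV$, and it takes block sums to sums of
cycles. Indeed, by Theorem \ref{Vac} these identities between invariant
morphisms can be tested on diagonal tuples.

A morphism $B:T\to\fC_m$ makes $\cO_T^m$ a module over $\bC[\hV]$. It thus
defines a coherent sheaf on $T\times\hV$ which is finite and flat over $T$.
Locally over $T$ every such sheaf arises from a tuple $B$, unique up to
conjugation. Let $\cN_B$ be the direct image of this sheaf on $J_T$. If $X_T$
is trivialised, we put $\cF_B=\Psi(\cK\otimes\cN_B)$.

\begin{Lm}\label{gamma}
There is a unique transformation of functors on all complex spaces over $S$,
$$\gamma:\MS_X(n)\to\Hom_S(-,S\times\Sym^n\hA),$$
such that $\gamma(\cF_B)$ is given by
$T\xrightarrow{\chi(B)}\Sym^n\hV\to\Sym^n\hA$. If $g=1$, then
$\gamma(\Psi(\cN))$ is the relative divisor in $J_T$ defined by the zeroth
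Fitting ideal of $\cN$.
\end{Lm}

\begin{proof}
Let $\cF\in\MS_X(n)(T)$ and $t\in T$. Near $t$ we trivialise $X_T$ and write
$\cF=\Psi(\cK\otimes\cN)$ with $\cN$ untwisted. Let $y_r$ be the points of the
support of $\cN_t$, and choose lifts $\eta_r\in\hV$. After shrinking $T$, the
sheaf $\cN$ is a direct sum of sheaves supported over disjoint small balls
around the $y_r$. Lifting these to balls around the $\eta_r$ we obtain
$\cN\simeq\cN_B$ with
\begin{equation}\label{normal}
B=\bigoplus_r(\eta_r+B_r),\qquad B_r:T\to\fC_{n_r},\qquad
B_r(t)\text{ nilpotent}.
\end{equation}
Given the $\eta_r$, this tuple is determined by $\cN$ near $t$ up to
conjugation.

Any $B'$ with $\cN_{B'}\simeq\cN$ splits near $t$ into blocks according to the
joint eigenvalues of $B'(t)$. Translating the blocks by periods of $\hA$
brings $B'$ to the form \eqref{normal}. This changes neither $\cN_{B'}$ nor
the morphism to $\Sym^n\hA$. Another trivialisation of $X_T$ multiplies $\cN$
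by a line bundle. That line bundle is trivial near the finite support of
$\cN_t$, so the isomorphism class of $\cN$ near $t$ is unchanged. The local
morphisms therefore glue, and they are compatible with base change.

For $g=1$ let $x$ be a coordinate on $\hV$. Then $\chi(B)$ is the divisor of
$\det(x-B)$, and $x-B$ is a presentation matrix of the sheaf defined by $B$.
\end{proof}

So for $g=1$ we recover the spectral cover of \cite{BHT}, up to the sign
convention $y\mapsto-y$, and we see that it is flat over every $T$.

\begin{Def}
Let $T$ be a connected manifold over $S$. A \emph{covering cycle} is a finite
sum $C=\sum m_rC_r$, where $m_r\geq1$ and the $C_r\subset J_T$ are distinct
irreducible closed analytic subsets, finite and surjective over $T$. Its
degree is $\sum m_r\deg(C_r/T)$.
\end{Def}

For a morphism $\sigma:T\to\Sym^n\hA$ the analytic set
$\{(t,y)\mid y\in\sigma(t)\}$ is finite and open over $T$. Its components,
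with their generic multiplicities in $\sigma(t)$, form a covering cycle of
degree $n$. This cycle determines $\sigma$, and we identify the two. We call
$\gamma(\cF)$ the \emph{spectral cycle} of $\cF$.

\section{Spectral cycles and vector bundles on $X$}

We first move the existence problem from a covering cycle to smooth models of
its components.

\begin{Lm}\label{res}
Let $T$ be a connected manifold over $S$, let $C=\sum m_rC_r$ be a covering
cycle of degree $n$, and let $Y_r\to C_r$ be desingularisations.

(i) If $C$ is a spectral cycle, each $Y_r$ carries a reflexive twisted sheaf
of rank $m_r$.

(ii) Assume that $\dim T\leq2$, or that all the maps $Y_r\to C_r$ are finite.
If each $Y_r$ carries a locally free twisted sheaf of rank $m_r$, then $C$ is
a spectral cycle.
\end{Lm}

\begin{proof}
(i) Let $C=\gamma(\Psi(\cN))$ and let $\cI$ be the ideal sheaf of $C_r$. Then
$$\cG=\bigoplus_{q=0}^{n-1}\cI^q\cN/\cI^{q+1}\cN$$
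is a twisted sheaf on $C_r$. Near a general point, $C_r$ is the graph of a map
$\eta$ from an open subset of $T$ to $\hV$. There $\cN$ is given by a tuple $B$
of size $m_r$ such that $B-\eta$ is nilpotent at every point. A product of $n$
components of $B-\eta$ vanishes at every point, hence is zero because $T$ is
reduced. So $\cI^n\cN=0$ there, and $\cG$ has generic rank $m_r$. The double
dual of its pull-back to $Y_r$ is the required sheaf.

(ii) Let $\cG_r$ be the given sheaf, and let $\rho_r:Y_r\to\tilde C_r$ be the
map to the normalisation of $C_r$. Then $(\rho_{r*}\cG_r)^{\vee\vee}$ is a
reflexive twisted sheaf of rank $m_r$ on $\tilde C_r$. It is maximal
Cohen-Macaulay: either $\tilde C_r$ is normal of dimension at most two, or
$\rho_r$ is an isomorphism. Since $\tilde C_r$ is finite over the manifold
$T$, the Auslander-Buchsbaum formula shows that this sheaf is flat over $T$.
The sum $\cN$ of the direct images on $J_T$ is thus finite flat of degree $n$.
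The cycles $\gamma(\Psi(\cN))$ and $C$ agree over a dense open subset of $T$,
so they are equal.
\end{proof}

\begin{Th}[de Jong \cite{dJ}]\label{deJong}
Let $Y$ be a smooth connected complex projective surface. If a class in
$H^2(Y,\cO_Y^*)$ is annihilated by $m\geq1$, there is a locally free sheaf of
rank $m$ twisted by this class.
\end{Th}

The statement in \cite{dJ} is that period and index agree in the Brauer group
of $\bC(Y)$. To pass to the above form, note that the class comes from
$H^2(Y,\bZ/m)$ and is therefore algebraic. Its division algebra has degree $d$
dividing $m$. On a smooth surface a maximal order in an unramified division
algebra is an Azumaya algebra. It is thus the endomorphism algebra of a
twisted bundle of rank $d$, of which we take $m/d$ copies.

For $g=1$, a homogeneous bundle on a fibre is called \emph{regular} if it is
the transform of the structure sheaf of a divisor; this agrees with
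\cite{FMW}. We can now state the main result.

\begin{Th}\label{main}
Let $X\to S$ be a principal bundle over a complex space, whose fibre $A$ is a
compact complex torus of any dimension $g$, and let $n\geq1$. The
transformation $\gamma:\MS_X(n)\to\Hom_S(-,S\times\Sym^n\hA)$ has the
following properties.

(i) On the category of all complex spaces over $S$, the space
$S\times\Sym^n\hA$ corepresents $\MS_X(n)$ via $\gamma$.

(ii) For $s\in S$ it induces a bijection from S-equivalence classes on $X_s$
to $\Sym^n\hA$. Over a reduced space $T$, two bundles have the same image if
and only if they are fibrewise S-equivalent.

(iii) Let $g=1$ and let $T$ be arbitrary. A relative divisor $C\subset J_T$ of
degree $n$ is the image of a fibrewise regular bundle if and only if
$\alpha|_C=0$, and these bundles then form a torsor under $\Pic(C)$. In
particular $\gamma(T)$ is surjective whenever $X_T$ is trivial.

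(iv) Let $g$ be arbitrary and let $T$ be a connected manifold. Let
$C=\sum m_rC_r$ be a covering cycle of degree $n$, with desingularisations
$Y_r\to C_r$. If $C$ lies in the image of $\gamma(T)$, then
\begin{equation}\label{crit}
m_r\,\alpha|_{Y_r}=0\quad\text{in }H^2(Y_r,\cO^*_{Y_r})\quad\text{for all }r.
\end{equation}

(v) If $T$ is a smooth curve or a smooth projective surface, the image of
$\gamma(T)$ consists exactly of the covering cycles of degree $n$ which
satisfy \eqref{crit}. For cycles with all $m_r=1$, condition \eqref{crit} is
also sufficient if $T$ is any smooth surface, and in every dimension if the
maps $Y_r\to C_r$ are finite.
\end{Th}

\begin{proof}
(ii) Over a point, $\gamma(\Psi(\cN))$ lists the composition factors of $\cN$,
and these correspond to the quotients $\cP_y$ of $\Psi(\cN)$. Every cycle is
attained by a sum of line bundles. The second assertion follows because a
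morphism from a reduced space is determined by its values at points.

(iii) By Nakayama's lemma, $\Psi(\cN)$ is fibrewise regular if and only if
$\cN$ is locally generated by one element. The zeroth Fitting ideal of such a
sheaf is its annihilator. By Proposition \ref{FM} and Lemma \ref{gamma}, the
fibrewise regular bundles with image $C$ therefore correspond to the twisted
line bundles on $C$. If $X_T$ is trivial, $\cK|_C$ is one of these.

(iv) The determinant of the sheaf in Lemma \ref{res}(i) is a line bundle
twisted by the cocycle $\alpha_{ijk}^{m_r}$.

(v) By Lemma \ref{res}(ii) it suffices to find a locally free twisted sheaf of
rank $m_r$ on each $Y_r$. If $m_r=1$, this is what \eqref{crit} says. If $T$
is a curve, then $H^2(Y_r,\cO^*)=0$ and we take a sum of twisted line bundles.
If $T$ is a projective surface, $Y_r$ is a smooth compact surface of algebraic
dimension two. It is hence projective, and Theorem \ref{deJong} applies.

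(i) Let $\gamma':\MS_X(n)\to\Hom_S(-,Z)$ be a transformation, and trivialise
$X$ over an open set $U\subset S$. The space $U\times\hA^n$ parametrises the
family $\cE_0=\cP_{y_1}\oplus\dots\oplus\cP_{y_n}$, and $\gamma(\cE_0)$ is the
quotient map by $\fS_n$. The isomorphism class of $\cE_0$ is
$\fS_n$-invariant. So there is a unique $S$-morphism
$\nu_U:U\times\Sym^n\hA\to Z$ with
$\gamma'(\cE_0)=\nu_U\circ\gamma(\cE_0)$. We claim that
\begin{equation}\label{factor}
\gamma'(\cF)=\nu_U\circ\gamma(\cF)
\end{equation}
for every $T$ over $U$ and every $\cF\in\MS_X(n)(T)$. Granting this, the
$\nu_U$ glue by uniqueness, and (i) follows.

It is enough to prove \eqref{factor} near a point $t\in T$, lying over
$s\in U$. We may assume $\cF=\cF_B$ with $B$ as in \eqref{normal}. Put
$\fC=\prod\fC_{n_r}$ and $G=\prod GL_{n_r}$. Let $\cE$ be the family over
$U\times\fC$ given by $\bigoplus(\eta_r+B_r^{\rm univ})$, where the
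$B_r^{\rm univ}$ are the universal tuples. Consider the two morphisms
$$u=\gamma'(\cE),\qquad u'=\nu_U\circ\gamma(\cE)$$
from $U\times\fC$ to $Z$. Both are invariant under every element of $G$. They
agree on $U\times\hV^n$, where $\cE$ is a pull-back of $\cE_0$. In particular
they send the $G$-fixed point $(s,0)$ to the same point $z$.

Let $f\in\cO_{Z,z}$ and $f_0=u^*f-u'^*f$. The ring $R=\bC[\fC]$ is graded, and
$G$ preserves the grading. For each $q$, the image of $f_0$ in
$(\cO_{S,s}/\mathfrak m_s^q)\otimes(R/R_{\geq q})$ is $G$-invariant, so it lies
in $(\cO_{S,s}/\mathfrak m_s^q)\otimes\bigoplus_{d<q}R_d^G$. It restricts to
zero on the diagonal tuples, and the graded map $R^G\to\bC[\hV^n]$ is
injective by Theorem \ref{Vac}. Hence this image is zero for all $q$, and
$f_0=0$ by Krull's intersection theorem. It follows that $u=u'$ on an open
neighbourhood $\Omega$ of $(s,0)$.

Commuting nilpotent matrices can be made strictly upper triangular
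simultaneously, and then arbitrarily small by a diagonal conjugation. After
conjugating $B$ by a constant element of $G$ we may thus assume
$(s,(B_r(t))_r)\in\Omega$. Near $t$ the bundle $\cF$ is now a pull-back of
$\cE|_\Omega$, which proves \eqref{factor}.
\end{proof}

\begin{Rk}
For reduced $S$ the proof of (i) also works on the category of reduced spaces.
One replaces $\fC$ by its reduction, whose invariants lift to $\fC$ because $G$
is reductive. Together with (ii) and (iii) this gives back \cite[Th.~5]{BHT}.
Over non-reduced spaces one should not divide by fibrewise S-equivalence,
since it identifies all first order deformations of a line bundle.
\end{Rk}

Parts (ii) and (v) describe the sets $M_X(n,0)$ for all $n$ at once.

\begin{Co}
Let $S$ be a smooth connected projective surface. Under direct sum, the
fibrewise S-equivalence classes of fibrewise homogeneous bundles on $X$ form a
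free commutative monoid. It has one generator for each irreducible
$C\subset J$, finite and surjective over $S$, such that $\alpha$ has finite
order $m$ on a desingularisation of $C$. This generator has rank
$m\deg(C/S)$.
\end{Co}

\begin{Rk}\label{sharp}
Condition \eqref{crit} is not sufficient over projective threefolds. By
Gabber's appendix to \cite{CT}, there is a product $S$ of three smooth
projective curves with a Brauer class of prime period $p$ and index $p^2$. The
cohomology of $S$ is torsion free, so the class is $\e(b/p)$ for some
$b\in H^2(S,\bZ)$.

Put $\Lambda^\vee=H^2(S,\bZ)\oplus\bZ^a$, with $a\in\{0,1\}$ chosen to make the
rank even. Put $V^\vee=H^{2,0}(S)\oplus K$, where
$K\oplus\bar K=H^{1,1}(S)\oplus\bC^a$. This defines a torus $A$. The projection
$\Lambda^\vee\to H^2(S,\bZ)$ is a class $c\in H^2(S,\Lambda)$ which vanishes in
$H^2(S,\cO_S)\otimes V$, so it comes from a principal $A$-bundle. By Lemma
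\ref{class}(ii), Gabber's class is $\alpha_y$ for $y=[b/p]$. The cycle
$p\,(S\times\{y\})$ satisfies \eqref{crit}. By GAGA the rank of every
$\alpha_y$-twisted coherent sheaf on $S$ is divisible by $p^2$, so Lemma
\ref{res}(i) shows that this cycle is not a spectral cycle.
\end{Rk}

\begin{Rk}
Over a non-projective surface we do not know whether \eqref{crit} suffices for
cycles with multiple components. Lemma \ref{res} still gives an exact
criterion there, namely the existence of a twisted vector bundle of rank $m_r$
on each $Y_r$.
\end{Rk}

\section{Elliptic principal bundles over K3 surfaces}\label{secK3}

Let now $g=1$, let $S$ be a K3 surface with an ample line bundle $H$, and
assume $c\neq0$. Then $X$ is a non-K\"ahler threefold with trivial canonical
bundle. The case $c\cdot H=0$ is that of \cite{GP}, for the Ricci-flat metric
in the class $H$. It occurs, for instance, for every elliptic curve as soon as
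$S$ has Picard number at least two: take $c=a\otimes\lambda$ with $a\neq0$ a
divisor class orthogonal to $H$ and $0\neq\lambda\in\Lambda$.

Choose $k_0=k_0(S,H)$ such that for all $k\geq k_0$ the bundle $H^k$ is very
ample, its section ring is generated in degree one, and
$H^i(S,\Omega^1_S\otimes H^{-k})=0$ for $i\leq1$. For $k\geq k_0$ and $n\geq3$
put
$$L=H^k\boxtimes\cO_{\hA}(n\cdot0).$$
Then $L$ is very ample on $J$, with section ring generated in degree one. We
have $K_J\simeq\cO_J$ and $\cT_J\simeq\Omega^1_J\simeq\Omega^1_S\oplus\cO_J$.
The K\"unneth formula gives
\begin{equation}\label{van}
H^i(J,\Omega^1_J\otimes L^{-j})=0\qquad(i\leq2,\ j\geq1).
\end{equation}

Let $Q\subset|L|$ be the Zariski open set of smooth divisors which are finite
over $S$. It is not empty, since $n\geq3$ general sections of $H^k$ have no
common zero. For $t\in Q$ let $C=C_t$ be the corresponding connected surface
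and $p:C\to S$ the projection, which has degree $n$. We have $K_C=L|_C$. The
tangent space $W$ of $Q$ at $t$ is the image of $H^0(J,L)$ in $H^0(C,L)$, and
there is an exact sequence
\begin{equation}\label{W}
0\to W\to H^0(C,L)\to H^1(J,\cO_J)\to0 .
\end{equation}
Since $H^1(J,L^j)=0$ for $j\geq1$, we also have
\begin{equation}\label{mult}
W\cdot H^0(C,L^j)=H^0(C,L^{j+1})\qquad(j\geq1).
\end{equation}

The lattices $\bV_t=\ker(H^2(C,\bZ)\to H^4(J,\bZ))$ of vanishing cohomology
form a polarised variation of Hodge structure on $Q$, and
$H^2(C,\bQ)=H^2(J,\bQ)\oplus\bV_{t,\bQ}$. As $H^{0,2}(J)=H^{0,2}(S)$, we have
$$\bV_t^{0,2}=\ker\bigl(\Tr:H^2(C,\cO_C)\to H^2(S,\cO_S)\bigr).$$
Together with \eqref{W} this gives
\begin{equation}\label{dim}
h:=\dim\bV_t^{0,2}=\dim Q .
\end{equation}
Over a ball $\Delta\subset Q$ we identify the groups $H^2(C_t,\bC)$ with each
other. A class $\lambda$ then defines a holomorphic section $\lambda^{0,2}$ of
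the vector bundle with fibres $H^2(C_t,\cO)$. The next statement is proved in
the appendix.

\begin{Pro}\label{isol}
For all $t$ in a dense subset of $Q$ there is a class
$\lambda\in\bV_{t,\bR}$ such that $t$ is an isolated zero of $\lambda^{0,2}$.
\end{Pro}

\begin{Th}\label{K3}
Let $X\to S$ be an elliptic principal bundle with $c\neq0$ over a polarised K3
surface $(S,H)$, and let $k\geq k_0$, $n\geq3$. Let $Q_X\subset Q$ be the set
of spectral covers of relatively semistable bundles of rank $n$ on $X$.

(i) If $c\cdot H\neq0$, then $Q_X$ is empty.

(ii) If $c\cdot H=0$, then $Q_X$ is a countable union of locally closed
analytic subsets of positive codimension.

(iii) If $c\cdot H=0$, then $Q_X$ is dense in $Q$ for the classical topology.

(iv) A bundle with spectral cover in $Q$ has no coherent subsheaf of rank
strictly between $0$ and $n$. It is thus stable for every Gauduchon metric. It
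is not the tensor product of a line bundle with a pull-back from $S$.
\end{Th}

\begin{proof}
By Theorem \ref{main}(v), $t\in Q_X$ if and only if $\alpha|_{C_t}=0$.

(i) By Poincar\'e duality and the Lefschetz theorem for $H_1$, the Gysin map
$H^3(C,\bZ)\to H^5(J,\bZ)$ is an isomorphism. It sends $(c\cup\theta)|_C$ to
$$c\cup\theta\cup c_1(L)=k\,(c\cup H)\cup\theta .$$
By Lemma \ref{class}(i), the image of $\alpha|_C$ in $H^3(C,\bZ)$ therefore
vanishes exactly when $c\cdot H=0$. This proves (i).

Assume now $c\cdot H=0$. Let $\Delta\subset Q$ be a ball and
$\cC\subset\Delta\times J$ the universal surface. Since $\cC$ retracts onto a
fibre, we can write $\alpha|_\cC=\e(\beta)$ with $\beta\in H^2(\cC,\cO_\cC)$.
Since $\Delta$ is Stein, this group is the space of holomorphic sections of
the bundle with fibres $H^2(C_t,\cO)$. Hence
\begin{equation}\label{locus}
Q_X\cap\Delta=\bigcup_{\lambda\in H^2(C,\bZ)}
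\{t\in\Delta\mid\beta(t)+\lambda^{0,2}(t)=0\}.
\end{equation}

(ii) We must show that no section $\beta+\lambda^{0,2}$ vanishes identically,
that is, $\alpha|_\cC\neq0$. Let $\omega=d\log\alpha\in H^2(J,\Omega^1_J)$. Up
to a non-zero factor this is the $(1,2)$-component of $c\cup\theta$. The class
$c\cup\theta$ is real and non-zero, and its $(0,3)$-component vanishes by the
exponential sequence. So $\omega\neq0$.

Suppose that $\alpha|_\cC=0$. Then $\omega$ maps to zero in
$H^2(C,\Omega^1_\cC|_C)$. The conormal sequence of $\cC$ restricts on $C$ to
$$0\to L^{-1}|_C\to\Omega^1_J|_C\oplus(W^\vee\otimes\cO_C)
\to\Omega^1_\cC|_C\to0,$$
where the second component of the first map is dual to evaluation. So
$(\omega|_C,0)$ is the image of a class $x\in H^2(C,L^{-1})$ with $wx=0$ in
$H^2(C,\cO_C)$ for all $w\in W$. By Serre duality, $x$ is a linear form on
$H^0(C,L^2)$ vanishing on $W\cdot H^0(C,L)$. Hence $x=0$ by \eqref{mult}, and
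$\omega$ vanishes in $H^2(C,\Omega^1_J|_C)$. Now \eqref{van} gives $\omega=0$,
a contradiction.

(iii) We first arrange that $\beta$ takes values in $\bV^{0,2}$. A finite flat
map $Y'\to Y$ has an exact direct image functor on abelian sheaves. It thus
has a norm $\Nm:H^2(Y',\cO^*)\to H^2(Y,\cO^*)$, which commutes with base change
and satisfies $\Nm\circ\,\e=\e\circ\Tr$. Let $\cD\subset\bP\times\hA$ be the
universal divisor of the linear system $\bP=|n\cdot0|$. The norm of
$\alpha|_{S\times\cD}$ lies in $H^2(S\times\bP,\cO^*)$. By the exponential
sequence, pull-back identifies this group with $H^2(S,\cO^*)$. So we may
compute the norm over a reduced divisor $y_1+\dots+y_n\in\bP$, where Lemma
\ref{class}(ii) gives
$$\alpha_{y_1}+\dots+\alpha_{y_n}=\alpha_0=0 .$$
Each $C_t$ is the pull-back of $S\times\cD$ along a section $S\to S\times\bP$.
Hence $\Nm(\alpha|_{C_t})=0$ for all $t$.

The holomorphic function $t\mapsto\Tr\beta(t)$ therefore takes values in the
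countable image of $H^2(S,\bZ)$ in $H^2(S,\cO_S)$, and so it is constant. The
Gysin map $p_*:H^2(C,\bZ)\to H^2(S,\bZ)$ is compatible with $\Tr$, and it is
surjective by the Lefschetz theorem for $H_2$. After adding an integral class
to $\beta$ we may thus assume $\Tr\beta=0$.

Let $t\in\Delta$ and $\lambda$ be as in Proposition \ref{isol}. Choose integral
classes $\lambda_q\in\bV_t$ with $\lambda_q/q\to\lambda$ as $q\to\infty$. Then
$$\tfrac1q(\beta+\lambda_q^{0,2})\longrightarrow\lambda^{0,2}$$
uniformly near $t$. By \eqref{dim} these sections of $\bV^{0,2}$ are locally
holomorphic maps from an open subset of $\bC^h$ to $\bC^h$. An isolated zero
of such a map has positive local degree, so it persists under small
perturbations. For large $q$ the section $\beta+\lambda_q^{0,2}$ hence has a
zero $t_q$, with $t_q\to t$. By \eqref{locus} we have $t_q\in Q_X$, and (iii)
follows.

(iv) Let $\cF$ have spectral cover $C$, and let $\cF'\subset\cF$ be a subsheaf
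of rank $n'>0$, which we may take saturated. It is a subbundle outside an
analytic set of dimension at most one. So it is a subbundle over a dense
Zariski open set $S'\subset S$. As $c\neq0$, the line bundle $\det\cF'$ has
degree zero on the fibres \cite[Cor.~1]{BHT}. For $s\in S'$ the bundle
$\cF'_s$ is therefore semistable of degree zero, and its Jordan-H\"older
factors are among those of $\cF_s$. The spectral cycle of $\cF'$ over $S'$ has
degree $n'$ and is supported on $C|_{S'}$, which is irreducible of degree $n$.
Hence $n'=n$. Finally, the spectral cycle of a pull-back tensored with a line
bundle is $n$ times a section, so it does not belong to $Q$.
\end{proof}

For the trivial bundle $S\times A$, by contrast, every member of $Q$ is a
spectral cover, by Theorem \ref{main}(iii).

\appendix
\section{Periods of spectral surfaces}

We keep the notation of section \ref{secK3}. The first step is an
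infinitesimal Torelli statement, proved by the classical method (compare
\cite{Gr}).

\begin{Lm}\label{torelli}
The local period maps of $\bV$ on $Q$ are immersions.
\end{Lm}

\begin{proof}
By \eqref{van}, $H^0(C,\cT_J|_C)=H^0(J,\cT_J)$, and this space is spanned by a
translation field $\xi$ of $\hA$. The kernel of $H^0(C,L)\to H^1(C,\cT_C)$ is
spanned by the image of $\xi$. Under \eqref{W} this image goes to a non-zero
multiple of the contraction of $c_1(L)$ with $\xi$, which is not zero because
$L$ has degree $n$ on $\hA$. So the Kodaira-Spencer map $W\to H^1(C,\cT_C)$ is
injective.

Let $\kappa\in H^1(C,\cT_C)=H^1(C,\Omega^1_C\otimes L^{-1})$ satisfy
$v\kappa=0$ in $H^1(C,\Omega^1_C)$ for all $v\in H^0(C,K_C)=H^0(C,L)$. By
\eqref{van} we have $H^1(C,\Omega^1_J\otimes L^{-1})=0$. So the boundary map
$\partial$ of
$$0\to L^{-2}|_C\to(\Omega^1_J\otimes L^{-1})|_C
\to\Omega^1_C\otimes L^{-1}\to0$$
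embeds $H^1(C,\cT_C)$ in $H^2(C,L^{-2})=H^0(C,L^3)^\vee$. Since
$v\,\partial\kappa=\partial(v\kappa)=0$, the linear form $\partial\kappa$
vanishes on $H^0(C,L)\cdot H^0(C,L^2)$. Hence $\kappa=0$ by \eqref{mult}.

Thus the period map of $H^2(C)$ is an immersion. The summand $H^2(J)$ is
constant, and the lemma follows.
\end{proof}

The \emph{algebraic monodromy group} of an irreducible closed subvariety of
$Q$ is the identity component of the Zariski closure of the monodromy of $\bV$
on its smooth locus. The subvariety is \emph{weakly special} if it is maximal
among irreducible subvarieties with this group. We use four known results.

\begin{enumerate}
\item[a)] If the algebraic monodromy group of a subvariety is trivial, the
period map is locally constant on its smooth locus (theorem of the fixed
part).
\item[b)] The algebraic monodromy group of a subvariety is a normal subgroup
of the derived group of its generic Mumford-Tate group \cite[Th.~1]{An}.
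\item[c)] For a Lefschetz pencil with fibres of even dimension, the monodromy
group of the vanishing cohomology is either finite or Zariski dense in the
orthogonal group \cite[4.4]{De}.
\item[d)] (Ax-Schanuel theorem, \cite[Th.~1.1]{BT}, as formulated in
\cite[\S2]{KU}.) Let $D$ be the period domain of the algebraic monodromy group
of $Q$, let $\check D$ be its compact dual, and let $\Gamma\subset Q\times D$
be the graph of the multivalued period map. Let $Z\subset Q\times\check D$ be
an algebraic subvariety, and let $Z_0$ be an irreducible analytic component of
$Z\cap\Gamma$ with $\dim Z_0>\dim Q-\codim Z$. Then the projection of $Z_0$
lies in a weakly special subvariety $Q'\neq Q$.
\end{enumerate}
In d) one first passes to a finite \'etale cover of $Q$ if necessary, which
does not affect what follows.

\begin{proof}[Proof of Proposition \ref{isol}]
By a) and Lemma \ref{torelli} the monodromy of $\bV$ is infinite. Restricting
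from all smooth members of $|L|$ to the Zariski open set $Q$ does not change
the monodromy group. By c) the algebraic monodromy group of $Q$ is therefore
$SO(\bV_{t,\bQ})$. The rank of $\bV$ is at least $2h>4$, so this group has no
connected normal subgroups other than itself and $\{1\}$. The generic
Mumford-Tate group consists of orthogonal similitudes, so by b) its derived
group is also $SO(\bV_{t,\bQ})$. Lemma \ref{torelli} implies
$\bV_t^{1,1}\neq0$. Thus $\check D$ is the Grassmannian of isotropic subspaces
$F^2\subset\bV_{t,\bC}$ of dimension $h$.

Let $t$ be a point with generic Mumford-Tate group; such points are dense in
$Q$. Let $\lambda\neq0$ be a real class in $\bV_t^{1,1}$. It is not isotropic,
by the Hodge index theorem. The isotropic subspaces of dimension $h$ in a
non-degenerate quadratic space of dimension $d\geq2h$ form a variety of
dimension $h(d-h)-h(h+1)/2$. Therefore
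$$\check D_\lambda=\{F^2\in\check D\mid F^2\subset\lambda^\perp\}$$
has pure codimension $h=\dim Q$ in $\check D$. Near $t$, the zero set of
$\lambda^{0,2}$ is the preimage of $\check D_\lambda$ under the period map, and
it contains $t$.

Suppose that $t$ is not an isolated zero. Applying d) to
$Q\times\check D_\lambda$ we find a weakly special subvariety $Q'\neq Q$ of
positive dimension through $t$. Since $Q'$ contains $t$, it has the same
generic Mumford-Tate group as $Q$. By b) its algebraic monodromy group is
$SO(\bV_{t,\bQ})$ or trivial. In the first case $Q'=Q$ by maximality, which is
excluded. In the second case a) contradicts Lemma \ref{torelli}. So $t$ is an
isolated zero of $\lambda^{0,2}$.
\end{proof}

\end{document}
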